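\documentclass{article}
\usepackage{amsmath}

\begin{document}
\title{Condensate-Free Sum Rules for $m_s$ From Hadronic $\tau$ Decays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flavor-breaking finite energy sum rules (FESR's) are derived from which both
the strange quark condensate and the leading infrared renormalon of the
$m_s^2$ series drop out. They (1) replace the $D=2$ coefficients
$1,\,2.3,\,19.9,\,208.7$ by $1,\,1.3,\,5.8,\,7.9$, and explain the factor of
two between existing fixed-order and contour-improved evaluations, and
(2) lower the estimated truncation error of the $D=2$ term in the total rate
from $37\%$ to below $6\%$. With the customary treatment of $D\geq 6$ terms,
the SU(3)-breaking difference of rates is $\delta R_\tau=0.259(8)$, against
$0.238(33)$ now in use, and the theoretical error in extracting $m_s$ is $4\%$.
\end{abstract}

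Let $R_{ud}$ and $R_{us}$ be the non-strange and strange hadronic widths of the
$\tau$ in units of its electronic width. Their flavor-breaking difference
is~\cite{pp}
\begin{equation}
\delta R_\tau\equiv\frac{R_{ud}}{|V_{ud}|^2}-\frac{R_{us}}{|V_{us}|^2}
=\frac{12\pi^2S_{EW}}{m_\tau^2}\int_0^{m_\tau^2}\!ds
\left[w_\tau(y)\,\Delta\rho^{(0+1)}-2y(1-y)^2\Delta\rho^{(0)}\right].
\label{rate}
\end{equation}
Here $y=s/s_0$ with $s_0=m_\tau^2$, $w_\tau=(1-y)^2(1+2y)$, $S_{EW}=1.0201$,
and $\Delta\rho^{(J)}$ is the spectral function of $\Delta\Pi^{(J)}$, the $ud$
minus $us$ difference of spin $J$, $V+A$ correlators. We call the longitudinal
($J=0$) term $\delta R_L$. On a circle of any radius $s_0$ put
$Q^2=-s=s_0e^t$ with $t=i\phi$, so that $y=-e^t$, and define
\[
\theta=\frac{d}{dt},\qquad
\langle X\rangle=\frac1{2\pi}\int_{-\pi}^{\pi}d\phi\,X,\qquad
f=Q^2\Delta\Pi^{(0+1)},\qquad g=Q^2\Delta\Pi^{(0)} .
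\]
For polynomials $w(y)$ and $v(y)$, Cauchy's theorem gives the FESR's
\begin{equation}
\int_0^{s_0}ds\,w\,\Delta\rho^{(0+1)}=\langle wf\rangle,\qquad
\int_0^{s_0}ds\,yv\,\Delta\rho^{(0)}=\langle yvg\rangle ,
\label{fesr}
\end{equation}
where the factor $y$ removes the kinematic pole of $\Delta\Pi^{(0)}$. The
operator product expansion (OPE) of $f$ and $g$ starts with a $D=2$ term
proportional to $m_s^2$. The data therefore determine $m_s$ if $|V_{us}|$ is
given, or the reverse.

The main theoretical obstacle is the $D=2$ series. Maltman and
Kambor~\cite{mk} subtracted the longitudinal part and designed weights to
suppress higher orders in the rest. They found
$m_s(4\ {\rm GeV}^2)=115.1\pm13.6\pm11.8\pm9.7$ MeV, the last error being
theoretical. The $O(\alpha_s^3)$ coefficient later proved to be
large~\cite{bck}. Through that order the $w_\tau$ integral, normalized to its
Born value, is $1.89$ in fixed-order perturbation theory (FOPT), but $0.97$ or
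$0.81$ in the two versions of contour-improved perturbation theory
(CIPT)~\cite{bck}. The small truncation errors quoted in
Refs.~\cite{bck,g07} rest on adopting CIPT alone, whereas lattice data favor a
fixed-scale treatment~\cite{hlmz}. The current HFLAV value,
$\delta R_\tau=0.238(33)$~\cite{hflav}, follows Ref.~\cite{g06}, which assigns
this term a $37\%$ error. A recent moment analysis gives
$m_s(4\ {\rm GeV}^2)=98\pm19$ MeV~\cite{adk}. In this paper we identify the
cause of the disagreement between the prescriptions and remove it.

The OPE input, with $a=\alpha_s(Q^2)/\pi$, $K=3/2\pi^2$, $m=m_s(Q^2)$ in the
$\overline{MS}$ scheme, and
$\delta O_4=\langle0|m_s\bar ss-m_d\bar dd|0\rangle$, is
\begin{equation}
f=Km^2\,C(a)-\frac{2\,\delta O_4}{Q^2}\,L(a),\qquad
\theta g=-\frac K2\,m^2D_L(a)+\frac{2\,\delta O_4}{Q^2},
\label{ope}
\end{equation}
where~\cite{pp,bck,hlmz,bckscalar}
\begin{align*}
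C&=1+\tfrac73a+19.933a^2+208.746a^3+\cdots,\\
D_L&=1+\tfrac{17}3a+45.846a^2+465.85a^3+5588.7a^4+\cdots,\\
L&=1-a-\tfrac{13}3a^2+\cdots .
\end{align*}
A Ward identity fixes the condensate term of $\theta g$ to all orders. Terms
of order $m_s^4$, which include the scale dependence of $\delta O_4$, and
terms with $D\geq6$ are left to the error budget. The $0.3\%$ correction from
$m_d^2/m_s^2$ is dropped.

Since $m_s\bar ss$ mixes with $m_s^2$ times the unit operator through a
quadratic divergence, $\delta O_4$ is ambiguous by $O(m_s^2\Lambda^2)$. We use
the standard correspondence between condensates and renormalons~\cite{beneke},
according to which the $D=2$ series carry the opposite ambiguity. It appears as
a Borel singularity at $u=1$, and it enters $f$ and $\theta g$ with the same
coefficients as $\delta O_4$. This singularity is known to be present in the
scalar correlator~\cite{bkm}, and to be the reason why $D_L$ behaves
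badly~\cite{jm}. Eq.~(\ref{ope}) then requires it in $C$ as well, so
subtracting the longitudinal contribution does not dispose of it.

Nor does a choice of weight within CIPT. To see this, take one-loop running
and $L=1$, so that $m^2\propto\ell^{-p}$ with $\ell=\ln(Q^2/\Lambda^2)=\ell_0+t$
and $p=8/9$. The $u=1$ part of $m^2C$ is proportional to
\begin{equation}
\int_0^\infty du\,\frac{u^{p-1}e^{-u\ell}}{1-u}\ \sim\
\sum_{n\geq0}\frac{\Gamma(n+p)}{\ell^{\,n+p}} .
\label{pole}
\end{equation}
Its $n$th CIPT term is $\Gamma(n+p)\langle w\ell^{-n-p}\rangle$. When the path
is deformed towards larger $|\ell|$, the end points dominate at large $n$. If
$w$ has a zero of order $q$ at $y=1$, the term behaves as
$\Gamma(n+p)\,n^{-q-1}|\ell_0+i\pi|^{-n}\cos(n\vartheta+\vartheta_0)$, with
$\vartheta=\arg(\ell_0+i\pi)$. The $u=1$ part thus diverges for every nonzero
polynomial weight, even one insensitive to the condensate. In contrast,
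$1+\theta$ makes the sum in Eq.~(\ref{pole}) telescope to its first term.

The analogous failure of CIPT for the gluon condensate in the massless
correlator was found in Ref.~\cite{hr} and cured in Refs.~\cite{bbhj,bt}.
Removing a renormalon by a logarithmic derivative is the idea behind
$R$-evolution~\cite{hjss}. What is new here is an exact form of such a
subtraction for the flavor-breaking FESR's, which needs neither the value of
the condensate nor the normalization of the renormalon.

Two combinations are free of $\delta O_4$ by Eq.~(\ref{ope}), and hence of
the $u=1$ singularity:
\begin{equation}
(1+\theta)\frac fL=Km^2E(a),\qquad
\frac fL+\theta g=Km^2G(a).
\label{free}
\end{equation}
Write $C/L=\sum c_na^n$, $\theta a=-\sum\beta_na^{n+2}$ and
$\theta\ln m=-\sum\gamma_na^{n+1}$. For three flavors~\cite{rg},
\begin{align*}
\beta_n&=9/4,\ 4,\ 10.060,\ 47.228,\ 127.32,\\
\gamma_n&=1,\ 3.7917,\ 12.420,\ 44.263,\ 198.9 .
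\end{align*}
Then $G=C/L-D_L/2$ and
$E_n=c_n-\sum_{j<n}(2\gamma_{n-1-j}+j\beta_{n-1-j})\,c_j$. Taking for $L$ the
quadratic given above, we obtain
\begin{align}
C/L&=1+\tfrac{10}3a+27.600a^2+250.79a^3+\cdots,\nonumber\\
E&=1+\tfrac43a+5.850a^2+7.94a^3+\cdots,\label{series}\\
G&=\tfrac12+\tfrac12a+4.677a^2+17.87a^3+\cdots .\nonumber
\end{align}
These coefficients test the diagnosis, since nothing in them has been
adjusted. At $O(a^3)$, $97\%$ of $c_3$ cancels in $E$ against lower orders of
the same correlator, and $93\%$ cancels in $G$ against a different correlator.
The estimate $2378\pm200$ for the next coefficient of $C$~\cite{bck} continues
the pattern. It gives $c_4=2748\pm200$, while $E_4=c_4-2829$ and
$G_4=c_4-2794$.

We now state the sum rules. Let $w$ and $v$ be any real polynomials with
$v(0)=1$, and set
\begin{equation}
\epsilon=\langle e^{-t}wL\rangle,\qquad V(y)=\int_y^1dx\,v(x),\qquad
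Z(t)=e^t\!\int_t^{i\pi}\!dt'\,e^{-t'}\,(wL-\epsilon V).
\label{kernels}
\end{equation}
Then, up to the terms omitted from Eq.~(\ref{ope}),
\begin{equation}
\int_0^{s_0}ds\left[w\,\Delta\rho^{(0+1)}+\epsilon\,yv\,\Delta\rho^{(0)}\right]
=K\left\langle m^2\,(ZE+\epsilon VG)\right\rangle
\equiv Km_s^2(s_0)\,\Delta_w .
\label{main}
\end{equation}

To prove this, note that $\theta V=-yv$ and that $V$ vanishes at both ends of
the contour. Integration by parts gives
$\langle yvg\rangle=\langle V\theta g\rangle$. By Eq.~(\ref{fesr}), the left
side of Eq.~(\ref{main}) is therefore
\begin{equation}
\langle wf\rangle+\epsilon\langle V\theta g\rangle
=\Big\langle(wL-\epsilon V)\frac fL\Big\rangle
+\epsilon\Big\langle V\Big(\frac fL+\theta g\Big)\Big\rangle .
\label{step}
\end{equation}
By construction, $(1-\theta)Z=wL-\epsilon V$ and $Z(i\pi)=0$. Moreover
$\langle e^{-t}V\rangle=-\langle V/y\rangle=-V'(0)=1$, so the choice of
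$\epsilon$ makes $\langle e^{-t}(wL-\epsilon V)\rangle$ vanish, which means
$Z(-i\pi)=0$. A second integration by parts thus has no boundary term, and
turns the first term on the right of Eq.~(\ref{step}) into
$\langle Z(1+\theta)(f/L)\rangle$. Inserting Eq.~(\ref{free}) completes the
proof. No assumption about large orders has been used. The renormalon argument
serves only to explain why $E$ and $G$ are the series one should truncate.

At lowest order $\epsilon=-w'(0)$. A weight such as $w_{10}=1-y-\cdots$ of
Ref.~\cite{mk} thus carries the $u=1$ ambiguity at full strength unless the
longitudinal term in Eq.~(\ref{main}) is added. For the total rate we take
$w=w_\tau$ and $v=(1-y)^2$. With $U=(1-y)^3$ one has $w_\tau=(1-\theta)U$ and
$V=U/3$, and Eq.~(\ref{kernels}) becomes
\begin{equation}
\epsilon=\langle e^{-t}U\theta L\rangle,\qquad
Z=UL+e^t\!\int_t^{i\pi}\!dt'\,e^{-t'}U\,(\theta L-\epsilon/3).
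\label{ztau}
\end{equation}
Comparison with Eq.~(\ref{rate}) gives
\begin{equation}
\delta R_\tau=\Big(1+\frac\epsilon2\Big)\delta R_L
+18S_{EW}\frac{m_s^2(m_\tau^2)}{m_\tau^2}\,\Delta_\tau .
\label{master}
\end{equation}

The integrals can be done by hand. We use $\alpha_s(m_\tau^2)=0.3187(83)$, as in
Ref.~\cite{adk}. Table~1 lists $a$, $M=m^2/m_s^2(m_\tau^2)$ and $Z$, found by
integrating the running equations and Eq.~(\ref{ztau}) in steps of $\pi/6$.
All integrands have a triple zero at $\phi=\pm\pi$, so the trapezoidal rule
$\langle X\rangle\simeq\frac1{12}[X(0)+2\sum_{j=1}^5{\rm Re}\,X(j\pi/6)]$
is adequate. It gives $\epsilon=0.160$ and the moments in Table~2. As a check,
the moments of $U$ reproduce those implied by the longitudinal CIPT series of
Ref.~\cite{adk}. Also, $1+\epsilon/2$ agrees with the condensate coefficient
$1.08(3)$ of Ref.~\cite{pp}. Order by order in $E$ and $G$,
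\begin{equation}
\Delta_\tau=1.410+0.251+0.136+0.022=1.82\pm0.10\pm0.03 ,
\label{delta}
\end{equation}
where the first error is from truncation and the second from $\alpha_s$.

The truncation error is an estimate, not a bound. Ref.~\cite{mk} warns that a
last term may be small because of cancellations along the contour. That does
not happen here, since $\langle ZMa^n\rangle/a^n(m_\tau^2)$ rises from $1.4$ to
$2.4$ for $n=0,\dots,3$. We nevertheless do not rely on the last term, and add
three quantities in quadrature.
\begin{enumerate}
\item Geometric decrease would give an $O(a^3)$ term $0.136^2/0.251=0.074$,
more than three times the actual one.
\item The estimate of $c_4$ above gives an $O(a^4)$ term $-0.02\pm0.05$, for
which we take $0.05$.
\item Strict FOPT differs from Eq.~(\ref{delta}) by $0.04$. In the notation of
Ref.~\cite{adk}, $\Delta_\tau=\Delta^{L+T}_{00}-\epsilon\Delta^L_{00}/6$, with
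$\Delta^{L+T}_{00}=1+0.406+0.258+0.154$ and $\Delta^L_{00}=1+0.947+\cdots$.
Expanding $L$ about $t=0$ gives
$\epsilon=3\theta L-\frac32\theta^2L+\cdots=6.75a^2+85.7a^3+\cdots$, and so
$\Delta_\tau=1.78$ through $O(a^3)$.
\end{enumerate}

The low values of conventional CIPT can now be understood. If $C/L$ is cut off
after $a^3$ before $1+\theta$ acts, $E$ acquires a term $-2829a^4$, which the
omitted $c_4$ should have canceled. This term shifts $\Delta_\tau$ by
$-2829\times0.00026\simeq-0.7$, most of the observed gap. Truncating $C$ itself
has the same effect. Conventional CIPT therefore amounts to continuing the
sequence $1,\,1.3,\,5.8,\,7.9$ with a coefficient in the negative thousands.

On the spectral side, Eq.~(\ref{master}) needs only the longitudinal integral
that earlier analyses already subtract. Ref.~\cite{g07} gives its kaon pole,
pion pole and continuum parts as
\[
\delta R_L=\frac{0.006196(33)}{|V_{us}|^2}-\frac{0.007554(31)}{|V_{ud}|^2}
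+0.033(3)=0.1482(32),
\]
where we have inserted $|V_{us}|=0.22431(85)$~\cite{pdg} and
$|V_{ud}|=0.97384(26)$~\cite{hflav}.

For the omitted power corrections we assign $\pm0.003$ to $\delta R_\tau$. This
covers the $D=6$ estimate $(0.6\pm2.3)\times10^{-3}$ and the $m_s^4$ terms,
about $5\times10^{-4}$, of Ref.~\cite{pp}. It also covers the term $l_3a^3$ of
$L$, which is computed in Ref.~\cite{bhs} but not included here. Since
$\langle e^{-t}w_\tau a^3\rangle=-0.0022$ and
$\delta O_4\simeq-1.5\times10^{-3}\ {\rm GeV}^4$, that term leaves
$8\times10^{-5}|l_3|$ in $\delta R_\tau$. We allow $|l_3|\leq20$, as geometric
growth would suggest.

We obtain three results. First, $m_s(4\ {\rm GeV}^2)=93.5(8)$ MeV~\cite{pdg}
runs to $m_s(m_\tau^2)=96.9(8)$ MeV, and Eq.~(\ref{master}) predicts
\begin{equation}
\delta R_\tau=0.1600+0.0994=0.259\pm0.008 .
\label{dr}
\end{equation}
The error combines $0.0055$ from truncation, $0.0035$ from $\delta R_L$,
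$0.003$ from power corrections, $0.0026$ from $\alpha_s$ and $0.0017$ from
$m_s$. It is a quarter of the HFLAV error, and lowers the corresponding
uncertainty in the inclusive $|V_{us}|$ from $0.0011$ to $0.0003$. The central
value lies well above the CIPT result $0.216(16)$ of Ref.~\cite{g07}, for the
reason just given.

Second, with $R_{ud}=3.470(8)$~\cite{hflav}, Eq.~(\ref{dr}) implies
\begin{equation}
R_{us}/|V_{us}|^2=3.400\pm0.012 .
\end{equation}
This agrees with the direct lattice calculation, $3.407(22)$~\cite{etmc}, and
has about half its error. Conversely, using that lattice value in place of the
strange data returns $m_s(4\ {\rm GeV}^2)=90\pm12\pm4$ MeV, where the errors
are those of the input rates and of the theory. The sum rule thus recovers the
known mass.

Third, the measured $R_{us}=0.1632(27)$~\cite{hflav} gives
$\delta R_\tau=0.415(60)$, and hence
\begin{equation}
m_s(4\ {\rm GeV}^2)=150\pm16\pm8\pm5\ {\rm MeV}.
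\label{ms}
\end{equation}
The errors come from the measured rates, $|V_{us}|$ and theory, in that order.
The last is $3\%$ here and $4\%$ at the physical mass, compared with $8\%$ in
Ref.~\cite{mk}. We do not propose Eq.~(\ref{ms}) as the value of $m_s$, which
lattice QCD fixes far more precisely than any $\tau$ analysis. It restates the
known deficit in the inclusive strange width~\cite{hflav,etmc}, a $2.6\sigma$
effect in $\delta R_\tau$. That deficit is nearly thirty times our truncation
error, so the $D=2$ series is no longer a plausible explanation for it.

Two limitations remain. Like the HFLAV value, Eq.~(\ref{dr}) neglects duality
violations and long-distance radiative corrections, and relies on vacuum
saturation for $D=6$. The last assumption has been questioned~\cite{hlmz}, and
the lattice comparison tests the hadronic assumptions only to $\pm0.024$. The
gain is also smaller for steeply falling weights. For $w=w_\tau(1-y)^2$ and
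$v=(1-y)^4$, the same quadrature gives $\epsilon=1.87$ and
$\Delta_w=1.36+0.27+0.21+0.06=1.90$, against $1.69$ in FOPT. Since
Eq.~(\ref{main}) holds for all polynomial weights and any $s_0$ at which the
OPE applies, better strange spectra from Belle~II would allow the $D\geq6$
terms to be fitted together with $m_s$, with no input for $\delta O_4$.

\begin{table}[ht]
\centering
\caption{The coupling, the squared mass ratio and the kernel for $w_\tau$ at
$Q^2=m_\tau^2e^{i\phi}$. Values at $-\phi$ are the complex conjugates.}
\begin{tabular}{cccc}
\hline
$\phi$&$a$&$M$&$Z$\\
\hline
$0$&$0.10145$&$1$&$7.128$\\
$\pi/6$&$0.09893-0.01474i$&$0.9682-0.1608i$&$4.464+4.646i$\\
$\pi/3$&$0.09235-0.02704i$&$0.8874-0.2875i$&$-0.174+4.677i$\\
$\pi/2$&$0.08369-0.03591i$&$0.7881-0.3692i$&$-1.910+1.726i$\\
$2\pi/3$&$0.07460-0.04159i$&$0.6905-0.4142i$&$-0.919-0.055i$\\
$5\pi/6$&$0.06602-0.04484i$&$0.6044-0.4344i$&$-0.085-0.097i$\\
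\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\centering
\caption{Contour moments from Table~1. The last row is the CIPT series
$\Delta^L_{00}$ of Ref.~\cite{adk}, divided term by term by the coefficients
of $D_L$.}
\begin{tabular}{lccccc}
\hline
$n$&0&1&2&3&4\\
\hline
$\langle ZMa^n\rangle$&1.3675&0.1836&0.02220&0.00248&0.00026\\
$\langle UMa^n\rangle$&1.6032&0.2116&0.02527&0.00280&\\
$\langle UMa^n\rangle$, published&1.6031&0.2116&0.02527&0.00280&0.00029\\
\hline
\end{tabular}
\end{table}

\end{document}
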